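\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true, citecolor=darkblue, linkcolor=darkblue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}

\title{Cellular diagonals of permutahedra by grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delcroix-Oger, Laplante-Anfossi, Pilaud and Stoeckl identifying the Saneblidze--Umble diagonal of the permutahedra with a geometric diagonal.
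We show that both diagonals satisfy the same recursion, obtained by deleting the largest element.
We also give a direct proof of their classification of the operadic geometric diagonals.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

This note compares two constructions of a \emph{cellular diagonal} of the \emph{permutahedron}~$P$, that is, of an approximation of the map $z \mapsto (z,z)$ whose image consists of faces of~$P \times P$.
Such approximations are used to write cup products and tensor products of homotopy algebras explicitly; see~\cite{SU04,LA22,PT25}.

The first construction is combinatorial.
S.~Saneblidze and R.~Umble~\cite{SU04} associate a pair of ordered partitions to each permutation, and then shift elements between consecutive blocks.
The resulting pairs form the \emph{original $\SU$ diagonal} (Definition~\ref{def:original}).

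The second construction is convex-geometric.
It comes from the fiber polytopes of L.~Billera and B.~Sturmfels~\cite{BS92} and the displacement rule of W.~Fulton and B.~Sturmfels~\cite{FS97}, and was developed by N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette~\cite{MTTV21} and by G.~Laplante-Anfossi~\cite{LA22}.
It associates a \emph{geometric diagonal} to each generic vector (Definition~\ref{def:geometric}).

B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl~\cite{DLPS23} found a family of vectors whose diagonal, the \emph{geometric $\SU$ diagonal} (Definition~\ref{def:SUvector}), has the same cells as the original one.
They also classified the geometric diagonals that are compatible with the product structure of the faces.
We reprove these two results; the enumerative and homotopical parts of~\cite{DLPS23} are not addressed here.
We now describe the content of each section.

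\subsection*{Section~\ref{sec:cellular}. Cellular diagonals}

We recall that the facets of a geometric diagonal of the permutahedron are bipartite trees whose vertices are sorted by height.
This material is known: the displacement rule is in~\cite[Sect.~1.2]{LA22}, and the description by trees and path sums is in~\cite[Sects.~3.2 and~5.4]{DLPS23}.
We include the short proofs, so that no result of~\cite{DLPS23} is assumed.

\subsection*{Section~\ref{sec:SU}. The Saneblidze--Umble diagonal}

Our main goal is the following statement.
As in~\cite{DLPS23}, it is an equality of sets of cells, and the signs of~\cite{SU04} play no role.

\begin{theorem*}[Theorem~\ref{thm:main}]
On every face of every permutahedron, the geometric $\SU$ diagonal has the same cells as the original $\SU$ diagonal.
\end{theorem*}

The only earlier proof that we know is in~\cite[Sect.~6.1]{DLPS23}.
It introduces two intermediate diagonals, follows the maxima of all paths of a tree through a shift, and shows by a case analysis on crossings that every facet can be shifted back to a permutation.

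We use none of these steps, and look only at the largest element~$m$.
On the geometric side, deleting the edge~$m$ cuts the tree in two, and the blocks of one part come before those of the other.
On the combinatorial side, the letter~$m$ cuts the permutation in two, and no shift crosses the cut.
In both cases, the two parts are arbitrary smaller objects of the same kind, joined by the same \emph{grafting} operation (Propositions~\ref{prop:geometricRecursion} and~\ref{prop:originalRecursion}).
The theorem follows by induction.

Splitting a permutation at its largest letter is the classical construction of its binary tree~\cite[Sect.~1.5]{Sta12}.
Saneblidze and Umble insert the largest letter to build their cubical model of the permutahedron, and they describe boundary terms by block matrices which are our graftings without the entry~$m$~\cite[Sects.~2 and~3]{SU04}.
The two recursions for the facets are, to our knowledge, new.

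\subsection*{Section~\ref{sec:operadic}. Operadic diagonals}

This section is not needed for Theorem~\ref{thm:main}, and reproves the classification of~\cite[Sects.~5.2 and~5.3]{DLPS23}.

\begin{theorem*}[Theorem~\ref{thm:operadic}]
The operadic geometric diagonals of the permutahedra are the $\LA$ diagonal, the $\SU$ diagonal, and their two opposites.
These four are distinct, their cellular images are isomorphic, and exactly the first two induce the weak order.
\end{theorem*}

As in~\cite[Prop.~4.14]{LA22} and~\cite{DLPS23}, we first turn the operadic property into a condition on signs.
A single inequality then replaces the induction on indecomposable pairs used in~\cite{DLPS23}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cellular diagonals}
\label{sec:cellular}

In this section, we recall the definition of geometric diagonals (Section~\ref{subsec:polytopes}) and describe their facets for the permutahedra (Section~\ref{subsec:permutahedra}).

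\subsection{Geometric diagonals of polytopes}
\label{subsec:polytopes}

Let $P \subset \R^d$ be a polytope.
For $z \in P$, the polytope $P_z := P \cap (2z-P)$ is centrally symmetric about~$z$.

\begin{definition}[\cite{MTTV21,LA22}]
\label{def:geometric}
A vector $\bv \in \R^d$ is \defn{generic} if it is orthogonal to no edge of any~$P_z$.
Its \defn{geometric diagonal} is the map
\[
\triangle_{\bv} : P \to P \times P, \qquad z \mapsto \big( \min\nolimits_{\bv} P_z, \, \max\nolimits_{\bv} P_z \big),
\]
where $\min_{\bv}$ and $\max_{\bv}$ denote the vertices minimizing and maximizing the scalar product with~$\bv$.
The \defn{faces} of~$\triangle_{\bv}$ are the faces of $P \times P$ contained in its image, and its \defn{facets} are the maximal ones.
\end{definition}

The two components of $\triangle_{\bv}(z)$ have midpoint~$z$, so $\triangle_{\bv}$ is determined by its image.
We write $N(F)$ for the cone of directions whose maximum over~$P$ is attained on all of~$F$.

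\begin{lemma}
\label{lem:displacement}
The image of $\triangle_{\bv}$ is the union of its faces, and $F \times G$ is a face of~$\triangle_{\bv}$ if and only if $\bv \in N(G) - N(F)$.
\end{lemma}

\begin{proof}
Let $p, q \in P$ have midpoint~$z$.
Then $(p,q) = \triangle_{\bv}(z)$ if and only if $\bv$ lies in the normal cone of~$P_z$ at~$q$.
The normal cone of an intersection of two polyhedra is the sum of their normal cones, so this cone is $N(q) - N(p)$.
It remains to note that $N(p) \supseteq N(F)$ for $p \in F$, with equality in the relative interior of~$F$.
\end{proof}

\subsection{Geometric diagonals of the permutahedra}
\label{subsec:permutahedra}

Let $S$ be a nonempty finite set of positive integers.
The \defn{permutahedron} $\Perm(S) \subset \R^S$ is the convex hull of the bijections from~$S$ to~$[\#S]$.
Its faces are indexed by the ordered partitions $\sigma = \sigma_1 | \cdots | \sigma_p$ of~$S$.
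The face~$\sigma$ is a translate of $\Perm(\sigma_1) \times \dots \times \Perm(\sigma_p)$.
The cone $N(\sigma)$ consists of the vectors that are constant on each block and weakly increase from one block to the next.

A \defn{balanced pair} is a pair $(I,J)$ of disjoint nonempty subsets of~$S$ of equal size.
We write $\bv(I) := \sum_{i \in I} v_i$.
By~\cite[Sect.~3.1]{LA22}, a vector $\bv \in \R^S$ is generic for $\Perm(S)$ if and only if $\bv(I) \ne \bv(J)$ for all balanced pairs.
We fix such a vector.

If $z$ lies in a face~$F$ of a polytope~$P$, then $P_z = F_z$.
Since Definition~\ref{def:geometric} commutes with translations and products, the restriction of~$\triangle_{\bv}$ to a face $A_1 | \cdots | A_k$ of $\Perm(S)$ is
\begin{equation}
\label{eq:restriction}
\triangle_{\bv|A_1} \times \dots \times \triangle_{\bv|A_k},
\end{equation}
where $\bv|A \in \R^A$ is the restriction of~$\bv$ to~$A$.

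\begin{definition}
The \defn{intersection graph} of a pair $(\sigma,\tau)$ of partitions of~$S$, ordered or not, has a \defn{left} vertex for each block of~$\sigma$ and a \defn{right} vertex for each block of~$\tau$.
Each $a \in S$ labels an edge joining the two blocks that contain~$a$.
A \defn{height function} is a real function~$h$ on the vertices such that
\[
h(\text{right end of } a) - h(\text{left end of } a) = v_a \qquad \text{for all } a \in S.
\]
\end{definition}

By Lemma~\ref{lem:displacement}, a pair $(\sigma,\tau)$ of ordered partitions is a face of~$\triangle_{\bv}$ if and only if it has a height function that weakly increases along~$\sigma$ and along~$\tau$.

Consider a path from a vertex~$B$ to a vertex~$B'$ on the same side, or a cycle with~$B = B'$.
Let $I$ be the set of edges that it crosses from left to right, and $J$ the set of its other edges.
Then $(I,J)$ is balanced, and any height function satisfies
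\begin{equation}
\label{eq:path}
h(B') - h(B) = \bv(I) - \bv(J) \ne 0.
\end{equation}
In particular, a graph with a height function is a forest.
A tree always has a height function, unique up to an additive constant, and its vertices on a given side have distinct heights.

\begin{proposition}
\label{prop:facets}
The facets of $\triangle_{\bv}$ are obtained by taking a pair of unordered partitions of~$S$ whose intersection graph is a tree, and sorting the blocks of each partition by increasing height.
\end{proposition}

\begin{proof}
Such a pair is a face with $\#S+1$ blocks in total.
It is maximal, because a larger face would have $\#S$ edges and at most $\#S$ vertices, so it would not be a forest.

Conversely, consider a face whose forest is disconnected, with a weakly increasing height function.
Every component has a left vertex.
We can thus raise or lower the heights of one component until, for the first time, two vertices on the same side have equal heights.
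The function is still weakly increasing, so two consecutive blocks have equal heights.
Merging them gives a larger face.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Saneblidze--Umble diagonal}
\label{sec:SU}

In this section, we define the two $\SU$ diagonals (Section~\ref{subsec:two}) and the grafting operation (Section~\ref{subsec:graftings}).
We then show that grafting generates both diagonals (Section~\ref{subsec:recursions}).

\subsection{The geometric and original $\SU$ diagonals}
\label{subsec:two}

We start with the geometric diagonal introduced in~\cite{DLPS23}.

\begin{definition}
\label{def:SUvector}
An \defn{$\SU$ vector} is a vector $\bv \in \R^S$ such that $\bv(I) > \bv(J)$ for every balanced pair with $\max(I \cup J) \in J$.
Its diagonal is the \defn{geometric $\SU$ diagonal}.
\end{definition}

For instance, $v_a = -2^a$ defines an $\SU$ vector.
Every $\SU$ vector is generic, and its restrictions are again $\SU$ vectors.

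For the original diagonal, we use the formulation of~\cite[Sect.~2]{SU22}, which is also the one adopted in~\cite[Sect.~6.1]{DLPS23}.
There, our sweeps are called block-admissible sequences of shifts.

\begin{definition}
\label{def:original}
Let $w$ be a permutation of~$S$, written as a word.
Cutting $w$ into its maximal decreasing runs gives an ordered partition~$\sigma(w)$, and cutting it into its maximal increasing runs gives an ordered partition~$\tau(w)$.

A \defn{shift} moves a possibly empty subset~$M$ from a \defn{source} block to a \defn{target} block.
It is \defn{allowed} if $M$ does not contain the minimum of the source, and every element of~$M$ is larger than every element of the target.
A \defn{right sweep} of an ordered partition with $p$ blocks performs, successively for $j = 1, \dots, p-1$, an allowed shift from the current block~$j$ to block~$j+1$.
A \defn{left sweep} is the mirror image: for $j = p, \dots, 2$, it performs an allowed shift from the current block~$j$ to block~$j-1$.

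An \defn{$\SU$ pair} of~$w$ consists of the outcome of a right sweep of~$\sigma(w)$ and the outcome of a left sweep of~$\tau(w)$.
The $\SU$ pairs of~$S$ are those of all its permutations.
The \defn{original $\SU$ diagonal} sends a face $A_1 | \cdots | A_k$ to the union of the cells
\[
(\sigma^1 | \cdots | \sigma^k) \times (\tau^1 | \cdots | \tau^k),
\]
where each $(\sigma^i, \tau^i)$ is an $\SU$ pair of~$A_i$.
\end{definition}

\subsection{Graftings}
\label{subsec:graftings}

From now on, we set $m := \max S$.

\begin{definition}
\label{def:grafting}
Write $S \ssm \{m\} = L \sqcup R$.
Let $(\sigma',\tau')$ be a pair of ordered partitions of~$L$, and $(\sigma'',\tau'')$ a pair of ordered partitions of~$R$.
A \defn{grafting} of $(\sigma',\tau')$ and $(\sigma'',\tau'')$ is a pair obtained from
\[
(\sigma' | \sigma'', \; \tau' | \tau'')
\]
by adding $m$ to any one block of~$\sigma''$ and to any one block of~$\tau'$.
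\end{definition}

We allow $L$ and $R$ to be empty, with the following convention.
If $L = \varnothing$, then $\sigma'$ has no block and $\tau'$ has one empty block.
If $R = \varnothing$, then $\sigma''$ has one empty block and $\tau''$ has no block.
In each case the intersection graph is a single vertex, and this pair counts as the only facet and as the only $\SU$ pair.
Thus $m$ forms a new first block of the second partition when $L = \varnothing$, and a new last block of the first partition when $R = \varnothing$.

\begin{example}
Starting from these conventions, successive graftings give $(1,1)$ on~$[1]$, then $(1|2, 12)$ and $(12, 2|1)$ on~$[2]$.
On~$[3]$, they give the eight pairs
\[
\begin{array}{c|c|l}
L & R & \text{graftings} \\
\hline
12 & \varnothing & (1|2|3, \, 123), \quad (12|3, \, 2|13), \quad (12|3, \, 23|1) \\
1 & 2 & (1|23, \, 13|2) \\
2 & 1 & (2|13, \, 23|1) \\
\varnothing & 12 & (13|2, \, 3|12), \quad (1|23, \, 3|12), \quad (123, \, 3|2|1)
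\end{array}
\]
which are the terms of the diagonal of the hexagon listed in~\cite[Sect.~3]{SU04}.
\end{example}

\subsection{The two recursions}
\label{subsec:recursions}

We first treat the geometric diagonal.

\begin{proposition}
\label{prop:geometricRecursion}
Let $\bv \in \R^S$ be an $\SU$ vector.
The facets of $\triangle_{\bv}$ are the graftings of a facet of $\triangle_{\bv|L}$ and a facet of~$\triangle_{\bv|R}$, for all decompositions $S \ssm \{m\} = L \sqcup R$.
\end{proposition}

\begin{proof}
Consider a pair of unordered partitions of~$S$ whose intersection graph is a tree~$T$, with height function~$h$.
Deleting the edge~$m$ leaves a tree~$T'$ containing its right end and a tree~$T''$ containing its left end.
Let $L$ and $R$ be their sets of edges.
Then $T'$ and $T''$ are the intersection graphs of pairs of partitions of $L$ and~$R$, and $h$ restricts to their height functions.
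Conversely, any two such trees give a tree~$T$ when an edge~$m$ is drawn from any right vertex of~$T'$ to any left vertex of~$T''$.

Let $B' \in T'$ and $B'' \in T''$ be vertices on the same side.
The path from $B'$ to~$B''$ crosses $m$ from right to left, so $m \in J$ in~\eqref{eq:path}.
Since $\bv$ is an $\SU$ vector, we get $h(B') < h(B'')$.
Hence, sorting one side of~$T$ by height lists the sorted vertices of~$T'$, followed by the sorted vertices of~$T''$.
By Proposition~\ref{prop:facets}, the facet given by~$T$ is therefore the grafting of the facets given by $T'$ and~$T''$ at the two ends of the edge~$m$.
\end{proof}

We now turn to the original diagonal.

\begin{proposition}
\label{prop:originalRecursion}
Let $w = w' \, m \, w''$ be a permutation of~$S$.
The $\SU$ pairs of~$w$ are the graftings of an $\SU$ pair of~$w'$ and an $\SU$ pair of~$w''$.
\end{proposition}

\begin{proof}
The ordered partition $\sigma(w)$ is $\sigma(w') | \sigma(w'')$ with $m$ added to the first block of~$\sigma(w'')$.
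A right sweep of $\sigma(w)$ has three phases, some of which may be absent.
\begin{enumerate}
\item The shifts between blocks of $\sigma(w')$ form an arbitrary right sweep of~$\sigma(w')$.
\item The shift from the last block of $\sigma(w')$ is empty, since its target contains~$m$.
\item In each later shift, $m$ is not in the target.
Nor is it the minimum of the source, which still contains a whole run of~$w''$.
So a subset~$M$ of the source is allowed if and only if $M \ssm \{m\}$ is allowed once $m$ is erased.
These shifts thus amount to an arbitrary right sweep of~$\sigma(w'')$, together with a free choice of the block where $m$ stops.
\end{enumerate}
The outcomes are therefore the ordered partitions $\sigma' | \sigma''$ with $m$ added to any block of~$\sigma''$, where $\sigma'$ and $\sigma''$ are outcomes of right sweeps of $\sigma(w')$ and~$\sigma(w'')$.

Reading words backwards exchanges increasing with decreasing runs, and left with right sweeps.
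So the outcomes of left sweeps of~$\tau(w)$ are the ordered partitions $\tau' | \tau''$ with $m$ added to any block of~$\tau'$, where $\tau'$ and $\tau''$ are outcomes of left sweeps of $\tau(w')$ and~$\tau(w'')$.
The statement follows, since the two sweeps are chosen independently.
\end{proof}

Comparing the two recursions gives the main result.

\begin{theorem}[{\cite[Sect.~6.1]{DLPS23}}]
\label{thm:main}
For every $\SU$ vector $\bv \in \R^S$, the facets of $\triangle_{\bv}$ are exactly the $\SU$ pairs of~$S$.
Moreover, the image under $\triangle_{\bv}$ of any face of $\Perm(S)$ is the union of the cells assigned to this face by the original $\SU$ diagonal.
\end{theorem}

\begin{proof}
The permutations of~$S$ are the words $w' \, m \, w''$, where $S \ssm \{m\} = L \sqcup R$ and $w'$ and $w''$ are arbitrary permutations of $L$ and~$R$.
By induction on~$\#S$, starting from the convention for the empty set, the facets of $\triangle_{\bv|L}$ and $\triangle_{\bv|R}$ are the $\SU$ pairs of $L$ and~$R$.
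The first claim now follows from Propositions~\ref{prop:geometricRecursion} and~\ref{prop:originalRecursion}.
For a face $A_1 | \cdots | A_k$, apply the first claim to each factor of~\eqref{eq:restriction}.
\end{proof}

\begin{example}
For $w = 21534$, we have $\sigma(w) = 12|35|4$ and $\tau(w) = 2|15|34$.
The only $\SU$ pair of $w' = 21$ is $(12, 2|1)$, and the only $\SU$ pair of $w'' = 34$ is $(3|4, 34)$.
The $\SU$ pairs of~$w$ are their four graftings
\[
\big\{ 12|35|4, \; 12|3|45 \big\} \times \big\{ 2|15|34, \; 25|1|34 \big\}.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operadic diagonals}
\label{sec:operadic}

In this section, we express the operadic property in terms of signs (Section~\ref{subsec:signs}) and classify the families that satisfy it (Section~\ref{subsec:classification}).

\subsection{The operadic property}
\label{subsec:signs}

We identify $\Perm(A)$ with $\Perm([\#A])$ through the increasing bijection from $A$ to~$[\#A]$.

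\begin{definition}
Let $\bv^n \in \R^n$ be a generic vector for each $n \ge 1$.
The family $(\triangle_{\bv^n})_{n \ge 1}$ is \defn{operadic} if the restriction of $\triangle_{\bv^n}$ to every face $A_1 | \cdots | A_k$ equals $\triangle_{\bv^{\#A_1}} \times \dots \times \triangle_{\bv^{\#A_k}}$.
Its \defn{opposite} is the family $(\triangle_{-\bv^n})_{n \ge 1}$.
\end{definition}

\begin{lemma}
\label{lem:signs}
Two generic vectors of $\R^S$ have the same diagonal if and only if they give the same sign to $\bv(I) - \bv(J)$ for every balanced pair~$(I,J)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facets} and~\eqref{eq:path}, the signs determine the facets, and hence the diagonal.
Conversely, let $I = \{i_1, \dots, i_k\}$ and $J = \{j_1, \dots, j_k\}$ form a balanced pair.
Take a path with edges $i_1, j_1, \dots, i_k, j_k$ starting from a left vertex, and attach the other elements of~$S$ as pendant edges.
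This tree is the intersection graph of exactly one facet.
By~\eqref{eq:path}, the order of the two ends of the path in this facet gives the sign of $\bv(I) - \bv(J)$.
\end{proof}

By~\eqref{eq:restriction} and Lemma~\ref{lem:signs}, a family is operadic if and only if $\bv^n|A$ and $\bv^{\#A}$ have the same signs for all nonempty $A \subseteq [n]$.
Considering $A = I \cup J$, we see that this is equivalent to the following condition:
\begin{equation}
\label{eq:pattern}
\text{the sign of $\bv^n(I) - \bv^n(J)$ depends only on the relative order of the elements of $I$ and $J$.}
\tag{$\ast$}
\end{equation}

\subsection{The four operadic diagonals}
\label{subsec:classification}

Besides the $\SU$ diagonal, we need the diagonal of~\cite{LA22}.

\begin{definition}
An \defn{$\LA$ vector} is a vector~$\bv$ such that $\bv(I) > \bv(J)$ for every balanced pair with $\min(I \cup J) \in I$, for instance $v_a = 2^{-a}$.
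Its diagonal is the \defn{$\LA$ diagonal}.
\end{definition}

The involution $\bv \mapsto \bv^* := (-v_n, \dots, -v_1)$ of~$\R^n$ exchanges $\LA$ vectors and $\SU$ vectors.
Recall also that $\bv$ orients the graph of the permutahedron by the weak order exactly when its coordinates are decreasing.

\begin{theorem}[{\cite[Sects.~5.2 and~5.3]{DLPS23}}]
\label{thm:operadic}
The operadic geometric diagonals of the permutahedra are the $\LA$ diagonal, the $\SU$ diagonal, and their two opposites.
These four are distinct, their cellular images are isomorphic, and exactly the first two induce the weak order.
\end{theorem}

\begin{proof}
The four families satisfy~\eqref{eq:pattern}.
The signs of $v_1 - v_2$ and $v_1 + v_4 - v_2 - v_3$ are $(+,+)$ for $\LA$, $(+,-)$ for $\SU$, and the reverse for their opposites.
So the four families are distinct, and only the first two have decreasing coordinates.
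By Lemma~\ref{lem:displacement}, swapping the two factors of $\Perm([n]) \times \Perm([n])$ sends the image of $\triangle_{\bv}$ to that of~$\triangle_{-\bv}$.
Doing so and reversing the coordinates in both factors sends it to that of~$\triangle_{\bv^*}$.
These cellular automorphisms identify the four images, together with their face posets.

Now take any family satisfying~\eqref{eq:pattern}.
Replacing every $\bv^n$ by $-\bv^n$ if necessary, we may assume that all the vectors are decreasing.
The involution $\bv \mapsto \bv^*$ preserves this property and~\eqref{eq:pattern}, and changes the sign of $v_1 + v_4 - v_2 - v_3$ in~$\R^4$.
So we may also assume that
\begin{equation}
\label{eq:gaps}
v^n_a - v^n_b > v^n_c - v^n_d \qquad \text{for all } a < b < c < d \le n.
\end{equation}

We claim that all $\bv^n$ are then $\LA$ vectors.
Let $(I,J)$ be balanced, with $\#I = \#J = k$ and $\min(I \cup J) \in I$.
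The case $k = 1$ holds because the vectors are decreasing, so let $k \ge 2$.
By~\eqref{eq:pattern}, we may suppose that $n = 3k$ and $I \cup J = \{1\} \cup \{k+2, \dots, 3k\}$.
Write $\bv := \bv^{3k}$ and $\delta := v_{k+2} - v_{3k} > 0$.
By~\eqref{eq:gaps}, we have $v_i - v_{i+1} > \delta$ for all $i \in [k]$, so that $v_1 - v_{k+2} > k\delta$.
Hence
\[
\bv(I) - \bv(J) \; \ge \; v_1 + (k-1) \, v_{3k} - k \, v_{k+2} \; = \; (v_1 - v_{k+2}) - (k-1) \, \delta \; > \; 0. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
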